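\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\cp}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Maximal extension operator in arbitrary signature]{The maximal extension operator for hypersurfaces of arbitrary signature}
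\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal extension operator of a hypersurface in $\R^{n+1}$ with nonzero Gaussian curvature maps $L^2$ to $L^p$ for $p\ge 2+4/n$. Wu went below this exponent when all principal curvatures have the same sign. We remove the hypothesis on the signs. In every dimension, one can go below $2+4/n$ if and only if Knapp examples allow it, and the gain is comparable to the one they predict. For every negatively curved surface in $\R^3$ we find the sharp range of $p$, up to the endpoint. We also show that in high dimensions Knapp examples do not give the exact exponent. The main tools are the endpoint multilinear Kakeya inequality, a $TT^*$ argument on $R^{1/2}$-cubes, and bilinear restriction estimates.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\R^n$ be open, and let $\Phi:\Omega\to\R$ be smooth with $\det\nabla^2\Phi\ne0$. The extension operator of the graph of $\Phi$ is
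\begin{equation}
E_\Phi g(x,t)=\int e^{i(x\cdot\xi+t\Phi(\xi))}g(\xi)\,d\xi .
\end{equation}
Our subject is the maximal estimate
\begin{equation}\label{max}
\big\|\sup_{t\in\R}|E_\Phi g|\big\|_{L^p(\R^n)}\le C\|g\|_2 .
\end{equation}
We say that \eqref{max} holds if, for each compact $\Omega_0\subset\Omega$, it holds for all $g$ supported in $\Omega_0$, with $C$ depending on $\Omega_0$. This is trivially so for $p=\infty$. It is also so for $p=2+4/n$, by the Strichartz estimate and Bernstein's inequality in $t$. Let $p(\Phi)$ be the infimum of the $p\ge2$ for which \eqref{max} holds, and write
\begin{equation}
p(\Phi)=2+\frac4n\big(1-\de(\Phi)\big).
\end{equation}
Thus $\de(\Phi)$ measures the gain over the Strichartz exponent.

For $\Phi=|\xi|^2$, estimate \eqref{max} is a global form of the maximal estimates in Carleson's convergence problem \cite{Car}. Up to the endpoint, that problem was solved by Bourgain \cite{Bou}, Du, Guth and Li \cite{DGL}, and Du and Zhang \cite{DZ}. The theorem in \cite{DGL} gives $p(|\xi|^2)=3$ when $n=2$. For $n\ge3$, Du, Kim, Wang and Zhang \cite{DKWZ} showed that
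\[
p(|\xi|^2)\ge\max_{1\le m\le n}\Big(2+\frac4{n-1+m+n/m}\Big).
\]
Wu \cite[Theorem 1.7]{Wu} proved \eqref{max} for $p>2+\frac4{n+2-1/n}$ whenever $\nabla^2\Phi$ is definite. For the paraboloid this range was enlarged by Cao, Miao and Wang \cite{CMW} and by Du and Li \cite{DL}. See also the recent preprint \cite{3D} for $n=3$.

All of these results need the principal curvatures to have one sign, although the refined Strichartz estimates in \cite{Wu} allow any signature. Some condition is necessary. The graph of an indefinite quadratic form contains lines, and functions supported near such a line give $\de(\Phi)=0$. Examples of this kind go back to Rogers, Vargas and Vega \cite{RVV}; see \cite{Chu} for other non-elliptic counterexamples. But most hypersurfaces of mixed signature contain no line. We know of no earlier estimate \eqref{max} with $p<2+4/n$ for any of them.

\medskip

In this paper we determine which phases, of any signature, satisfy such an estimate. For a compact set $B\subset\Omega$ put
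\[
\osc_B\Phi=\max_B\Phi-\min_B\Phi,\qquad \dev_B\Phi=\inf_{l\ \mathrm{affine}}\ \max_B|\Phi-l| .
\]

\begin{definition}
Let $0\le\ka\le1$. We say that $\Phi$ satisfies the \emph{Knapp condition} $(K_\ka)$ if for each compact convex $\Omega_0\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{knapp}
|B|^{2(1-\ka)/n}\osc_B\Phi\le C\dev_B\Phi\qquad\text{for all convex bodies }B\subset\Omega_0 .
\end{equation}
We let $\ka(\Phi)$ be the supremum of these $\ka$.
\end{definition}

This is the condition obtained by testing \eqref{max} on $g=\Id_B$. It always holds for $\ka=0$, and small balls show that $\ka(\Phi)\le1/2$.

\begin{theorem}\label{main}
Let $c_n=\frac1{2n(2n+1)^2}$. For every smooth $\Phi$ with $\det\nabla^2\Phi\ne0$,
\begin{equation}
c_n\,\ka(\Phi)\le\de(\Phi)\le\ka(\Phi).
\end{equation}
In particular, \eqref{max} holds for some $p<2+4/n$ if and only if $\ka(\Phi)>0$.
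\end{theorem}

In the plane we find the exact exponent.

\begin{theorem}\label{plane}
Let $n=2$ and $\det\nabla^2\Phi<0$. Then \eqref{max} holds for $p>4-2\ka(\Phi)$ and fails for $p<4-2\ka(\Phi)$. Moreover $\ka(\Phi)\le1/3$, and $\ka(\Phi)$ is the supremum of the $\ka$ such that
\begin{equation}\label{segment}
\osc_I\Phi\le C(\dev_I\Phi)^\ka
\end{equation}
for all segments $I$, uniformly in each compact convex subset of $\Omega$.
\end{theorem}

We say that $\Phi$ has \emph{line type at most $k$} if $\sum_{j=2}^k|\partial_v^j\Phi(\xi)|\neq0$ for all $\xi\in\Omega$ and all unit vectors $v$. Line type $2$ means that the Hessian is definite.

\begin{corollary}\label{type}
If $\Phi$ has line type at most $k$, then \eqref{max} holds for
\[
p>2+\frac4n\Big(1-\frac{c_n}k\Big).
\]
If in addition $n=2$ and $\det\nabla^2\Phi<0$, it holds for $p>4-2/k$.
\end{corollary}

By Thom's transversality theorem, a generic phase of any signature has line type at most $2n+1$. By compactness, a real analytic phase whose graph contains no segment has finite line type on each relatively compact open subset of its domain.

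\begin{remark}\label{examples}
The following values are checked in Section 2.
\begin{enumerate}
\item For $\Phi=\xi_1+\xi_1\xi_2+\xi_1^k+\xi_2^k$ near the origin, $k\ge3$, we have $p(\Phi)=4-2/k$.
\item For $\Phi=\xi_1^3-3\xi_1\xi_2^2$ on $\R^2\setminus\{0\}$, we have $p(\Phi)=10/3$. Here the graph contains segments, but only horizontal ones.
\end{enumerate}
If $\Phi$ is homogeneous on $\R^n\setminus\{0\}$ and $p>p(\Phi)$, then scaling and a dyadic sum turn \eqref{max} into the Sobolev estimate
\[
\big\|\sup_t|E_\Phi\widehat f\,|\big\|_p\le C\|f\|_{H^s},\qquad s>\frac n2-\frac np,
\]
which is of the form in \cite[Theorem 1.6]{Wu}.
\end{remark}

The identity $\de=\ka$ fails for the paraboloid when $n\ge3$, by \cite{DKWZ}. In view of Theorem \ref{plane} one might still expect it when $\ka$ is small, that is, near the Strichartz exponent. This is false in high dimensions.

\begin{theorem}\label{counter}
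Let $n\ge6$ and let $k\ge4$ be even. There is a polynomial $\Phi$, with $\det\nabla^2\Phi\ne0$ on a suitable $\Omega$, that has line type at most $k$ and satisfies
\[
\de(\Phi)\le\frac{12}{k\sqrt n}\le\frac{12}{\sqrt n}\,\ka(\Phi).
\]
\end{theorem}

So the order $1/k$ in Corollary \ref{type} is correct, and the constant in Theorem \ref{main} has to tend to zero with $n$, even for small $\ka$. We do not determine the best constant, the exact value of $p(\Phi)$ for $n\ge3$, or what happens at $p=p(\Phi)$. For a definite Hessian, Theorem \ref{main} is weaker than the results quoted above. Its new content is the case of mixed signature.

\medskip

The proof of Theorem \ref{main} uses no decoupling. As in \cite{DGLZ,Wu}, we apply the multilinear Kakeya inequality to wave packets on $R^{1/2}$-cubes, but we use its determinant form \cite{G10,CV}. It shows that on a typical cube the velocities of the packets lie in a box of small volume. A $TT^*$ argument on that cube then gives a gain, unless the corresponding curved piece of the surface is essentially flat. In that case we complete the piece to a convex body that violates \eqref{knapp}.

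The proof of Theorem \ref{plane} is a broad--narrow argument \cite{BG}, based on the bilinear estimates of Lee \cite{Lee} and Vargas \cite{Var}. The idea of rescaling strips along nearly flat lines, within a class of polynomials, comes from work on the restriction problem by Buschenhenke, M\"uller and Vargas \cite{BMV} and Guo and Oh \cite{GO}. See also \cite{GMO} for the role of flat rectangles. The example in Theorem \ref{counter} combines lattice points on a sphere, as in \cite{LR}, with the use of an intermediate dimension, as in \cite{DKWZ}.

Section 2 treats Knapp examples and reduces Theorems \ref{main} and \ref{plane} to local estimates. These are proved in Sections 3 and 4. Section 5 contains the proof of Theorem \ref{counter}. Section 6 is an appendix with standard facts (A1)--(A4) about convex bodies and semialgebraic sets.

\medskip

{\bf Notations:}
\begin{enumerate}
\item[$\bullet$] We write $z=(x,t)$ and $\pi(x,t)=x$. The total mass of a measure $\mu$ is $\|\mu\|$.
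\item[$\bullet$] A convex body is a compact convex set with nonempty interior. If $A=-A$ is a convex body, $\|\cdot\|_A$ is the norm with unit ball $A$, and $A^\circ$ is the polar body.
\item[$\bullet$] Constants in $\lesssim$, $\sim$ and $O(1)$ may depend on $n$, $\Phi$, $\Omega_0$, the exponents and $\e$, but never on $R$, $g$ or $\mu$. The constant in an exponent $O(\e)$ depends only on $n$.
\end{enumerate}

\section{Knapp examples and local estimates}

\subsection{Knapp examples}
For a compact set $\Theta\subset\R^n$ with nonempty interior, put $A_\Theta=\conv(\Theta-\Theta)$. Then $\|y\|_{A_\Theta^\circ}=\osc_\Theta(y\cdot\xi)$. For $v\in\R^n$ and $h>0$ define the plate
\[
\Pi(\Theta,v,h)=\{(x,t):|t|\le1/h,\ x+tv\in A_\Theta^\circ\}.
\]
Its projection is $A_\Theta^\circ+[-1,1]v/h$. By (A1),
\begin{equation}\label{plate}
|\Pi|\sim\frac1{h|A_\Theta|},\qquad |\pi\Pi|\sim\frac1{|A_\Theta|}\Big(1+\frac{\osc_\Theta(v\cdot\xi)}h\Big).
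\end{equation}

\begin{lemma}\label{necessary}
We have $\de(\Phi)\le\ka(\Phi)$. Also $|B|\lesssim(\dev_B\Phi)^{n/2}$ for all convex bodies $B$ in a compact convex subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $h=\dev_B\Phi$, and choose $v$ with $\osc_B(\Phi-v\cdot\xi)\le2h$. If $(x,t)\in\frac14\Pi(B,v,h)$, the phase $x\cdot\xi+t\Phi(\xi)$ oscillates by at most $3/4$ on $B$. Hence $|E_\Phi\Id_B(x,t)|\ge|B|/2$. By \eqref{plate}, estimate \eqref{max} implies
\[
|B|^p\,\frac{\osc_B\Phi}{h|B|}\lesssim|B|^{p/2}.
\]
For $p=2+\frac4n(1-\ka)$ this is \eqref{knapp}. Testing the Strichartz estimate in $L^{2+4/n}(\R^{n+1})$ on the same function gives $|B|^{2/n}\lesssim h$.
\end{proof}

\begin{lemma}\label{segments}
Let $0\le\ka\le1/2$. Condition \eqref{segment} implies $(K_\ka)$. If $n=2$, the two conditions are equivalent.
\end{lemma}

\begin{proof}
The oscillation of $\Phi$ on $B$ is attained on a segment in $B$. So \eqref{segment} gives $\osc_B\Phi\lesssim(\dev_B\Phi)^\ka$, and $(K_\ka)$ follows from Lemma \ref{necessary}.

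Conversely, let $n=2$, and let $I$ have length $a$ and $\dev_I\Phi\le h$. We may assume that $h>0$ is small. If $a\le h^{1/2}$, then $\osc_I\Phi\lesssim h^\ka$. Otherwise thicken $I$ to a rectangle $B$ of width $h/a\le h^{1/2}$. The derivative of $\Phi$ normal to $I$ varies by $O(a)$ along $I$, so Taylor's formula gives $\dev_B\Phi\lesssim h$. Since $|B|=h$, \eqref{knapp} gives $\osc_I\Phi\lesssim h^\ka$.
\end{proof}

Suppose $\Phi$ has line type at most $k$. By Taylor's formula and the equivalence of norms on polynomials of degree $k$, a short segment of length $a$ has $\dev_I\Phi\gtrsim a^k$. Hence \eqref{segment} holds with $\ka=1/k$, and
\begin{equation}\label{typek}
\ka(\Phi)\ge1/k .
\end{equation}
So Corollary \ref{type} follows from Theorems \ref{main} and \ref{plane}.

Now let $n=2$ and $\det\nabla^2\Phi<0$. At a point where $\nabla\Phi\ne0$, one of the two null directions $e$ of the Hessian has $\partial_e\Phi\ne0$. A segment of length $a$ through that point in direction $e$ has $\osc_I\Phi\sim a$ and $\dev_I\Phi\lesssim a^3$. Thus $\ka(\Phi)\le1/3$. This proves the last sentence of Theorem \ref{plane}.

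We can also compute $\ka$ in Remark \ref{examples}. The first phase has line type at most $k$ near $0$, and segments on the $\xi_1$-axis show that $\ka=1/k$. For the second, use complex notation, and let $|v|=1$. Then
\[
\Phi((\zeta+s)v)=\mathrm{Re}\,\big(v^3(\zeta+s)^3\big)=b_0+b_1s+b_2s^2+b_3s^3,
\]
and $b_1=2(\mathrm{Re}\,\zeta)b_2-3|\zeta|^2b_3$. On the segment $|s|\le a$ we get
\[
\osc_I\Phi\lesssim a(|b_2|+|b_3|),\qquad \dev_I\Phi\gtrsim a^3(|b_2|+|b_3|).
\]
Hence $\ka=1/3$.

\subsection{From local to global estimates}
A \emph{graph measure} is a finite Borel measure $\mu$ on $\R^{n+1}$ with $\mu(S)\le|\pi S|$ for every compact $S$. Translates and restrictions of graph measures are graph measures.

\begin{lemma}\label{global}
Let $0<\de<1$. Suppose that for every compact $\Omega_0\subset\Omega$,
\begin{equation}\label{localest}
\int|E_\Phi g|^2\,d\mu\lesssim R^{1-\de}\|g\|_2^2
\end{equation}
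whenever $R\ge1$, $\supp g\subset\Omega_0$, and $\mu$ is a graph measure on $[-R,R]^{n+1}$ with $\|\mu\|\le R^{n/2+1-\de}$. Then $\de(\Phi)\ge\de$.
\end{lemma}

\begin{proof}
Let $F$ be a bounded measurable set on which $\sup_t|E_\Phi g|>\la$. We claim that
\begin{equation}\label{weak}
\la^2|F|\lesssim|F|^{(1-\de)/(n/2+1-\de)}\|g\|_2^2 .
\end{equation}
This is a weak type bound at $p=2+\frac4n(1-\de)$. Together with the $L^\infty$ bound, it gives \eqref{max} for all larger $p$.

If $|F|\le1$, \eqref{weak} follows from $\la\lesssim\|g\|_2$. Otherwise define $R$ by $|F|=R^{n/2+1-\de}$. Choose a measurable $t(x)$ with $|E_\Phi g(x,t(x))|>\la$ on $F$. Let $\mu$ be the image of Lebesgue measure on $F$ under $x\mapsto(x,t(x))$. It is a graph measure of mass $|F|$.

Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_0$. Partition $\R^{n+1}$ into cubes $Q$ of side $R$. For $a\in L^2(\mu)$ put
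\[
G_Q(\xi)=\chi(\xi)\int_Qa(x,t)e^{-i(x\cdot\xi+t\Phi(\xi))}\,d\mu .
\]
By \eqref{localest}, translation and duality, $\|G_Q\|_2^2\lesssim R^{1-\de}\int_Q|a|^2d\mu$. Stationary phase gives $|E_\Phi(\chi^2)(z)|\lesssim|z|^{-n/2}$. So for non-adjacent cubes,
\[
|\langle G_Q,G_{Q'}\rangle|\lesssim R^{-n/2}\int_Q|a|\,d\mu\int_{Q'}|a|\,d\mu .
\]
Therefore $\|\sum_QG_Q\|_2^2\lesssim(R^{1-\de}+R^{-n/2}\|\mu\|)\|a\|_{L^2(\mu)}^2$. By duality, $\int|E_\Phi g|^2d\mu\lesssim R^{1-\de}\|g\|_2^2$, which gives \eqref{weak}.
\end{proof}

\subsection{Reduction to polynomial phases}
Assume $(K_\ka)$ with $0<\ka\le1/2$. Fix $\Omega_0$, a small $\e>0$, and $D=\lceil2/\e\rceil$. We may assume that $R$ is large. Cover $\Omega_0$ by $O(R^{n\e})$ balls $\tau$ of radius $R^{-\e}$ centered in $\Omega_0$. Fix one of them, with center $\xi_\tau$. Let $\tau^*$ be the concentric closed ball of radius $R^{-\e/2}$, and let $P$ be the Taylor polynomial of $\Phi$ of degree $D$ at $\xi_\tau$.

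On $\tau^*$ we have $|\Phi-P|\le R^{-1}$ and $\nabla^2P=\nabla^2\Phi(\xi_\tau)+o(1)$ as $R\to\infty$. Hence $\nabla P$ is bi-Lipschitz on $\tau^*$, and
\begin{equation}\label{knappP}
|B|^{2(1-\ka)/n}\osc_BP\lesssim\dev_BP+R^{-1}\qquad\text{for all convex bodies }B\subset\tau^* .
\end{equation}

\begin{proposition}\label{local}
Let $g$ be supported in $\tau$, and let $\mu$ be a graph measure on $[-R,R]^{n+1}$.
\begin{enumerate}
\item[(a)] If $\|\mu\|\le R^{n/2+1}$, then
\[
\int|E_Pg|^2d\mu\lesssim R^{1-c_n\ka+O(\e)}\|g\|_2^2 .
\]
\item[(b)] If $n=2$, $\det\nabla^2\Phi<0$ and $\ka\le1/3$, then
\[
\int|E_Pg|^2d\mu\lesssim R^{O(\e)}\big(R^{1-\ka}+\|\mu\|^{2/5}R^{(1-3\ka)/5}\big)\|g\|_2^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{plane}, assuming Proposition \ref{local}]
For $g$ supported in $\tau$,
\[
E_\Phi g=\sum_{m\ge0}\frac{(it/R)^m}{m!}E_P\big((R(\Phi-P))^mg\big).
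\]
So (a) and (b) also hold for $E_\Phi$. Summing over $\tau$ costs $R^{O(\e)}$. Since $\e$ is arbitrary, (a) gives \eqref{localest} for every $\de<c_n\ka$. In case (b), let $\de<\ka$ and $\|\mu\|\le R^{2-\de}$. Then
\[
\|\mu\|^{2/5}R^{(1-3\ka)/5}\le R^{1-\frac25\de-\frac35\ka},
\]
and the exponent is less than $1-\de$. So \eqref{localest} holds for every $\de<\ka$. Now apply Lemmas \ref{global} and \ref{necessary}.
\end{proof}

\section{The local estimate in all dimensions}

In this section we prove Proposition \ref{local}(a). Write $E=E_P$ and $r=R^{1/2}$. A \emph{velocity box} is a closed rectangle $V\subset\R^n$ contained in the ball of radius $C_1R^{-\e}$ about $\nabla P(\xi_\tau)$, where $C_1$ is a large constant. Put
\[
\Theta_V=\{\xi\in\tau^*:\nabla P(\xi)\in V\}.
\]
Then $\nabla P$ maps $\Theta_V$ onto $V$, we have $|\Theta_V|\sim|V|$, and $\Theta_V$ lies within $O(R^{-\e})$ of $\xi_\tau$. The set $\Theta_V$ is semialgebraic of bounded complexity, but in general it is far from convex.

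\subsection{Frequencies in one velocity box}
The first lemma enlarges a flat convex body to one of the largest possible volume.

\begin{lemma}\label{complete}
Let $A$ be a symmetric convex body and $B=\xi_0+A\subset\Theta_V$. Suppose that $\dev_BP\le h\le R^{-2\e}$ and $|V|\le L|B|$, where $L\ge1$. Then there is a convex body $B'$ with
\[
B\subset B'\subset\tau^*,\qquad |B'|\gtrsim h^{n/2},\qquad \dev_{B'}P\lesssim Lh .
\]
\end{lemma}

\begin{proof}
Let $H=\nabla^2P(\xi_0)$. Apply (A2) to $P$, and to $y\cdot\nabla P$ for each $y\in\R^n$. This gives
\[
HA\subset ChA^\circ,\qquad HA\subset C(V-V).
\]
Since $|V-V|\lesssim L|HA|$, (A1) gives $V-V\subset CL\,HA$. Let $U$ be the closed ball of radius $h^{1/2}$ about $0$, and put
\[
G=U\cap h(HA)^\circ,\qquad A'=A+G,\qquad B'=\xi_0+A' .
\]
Clearly $B\subset B'\subset\tau^*$. For $\beta\in B$ and $\gamma\in G$,
\[
P(\beta+\gamma)=P(\beta)+\nabla P(\xi_0)\cdot\gamma+(\nabla P(\beta)-\nabla P(\xi_0))\cdot\gamma+O(h).
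\]
The third term is $O(Lh)$, because $\nabla P(\beta)-\nabla P(\xi_0)\in V-V$. By (A2), $P(\beta)=P(\xi_0)+\nabla P(\xi_0)\cdot(\beta-\xi_0)+O(h)$. Hence $\dev_{B'}P\lesssim Lh$.

To bound the volume, let $y\in h(A')^\circ$. Then $y\in hA^\circ$ and $y\in hG^\circ\subset U+HA$. Write $y=u+Ha$ with $u\in U$ and $a\in A$. Then $u=y-Ha\in ChA^\circ$. Since $H$ is symmetric, $H^{-1}A^\circ=(HA)^\circ$, and so $H^{-1}u\in CG$. Thus $y=H(a+H^{-1}u)\in CHA'$. We have shown that $h(A')^\circ\subset CHA'$. Taking volumes and using (A1), we get $h^n\lesssim|A'|^2$.
\end{proof}

Next consider the set of points where a wave with frequencies in $\Theta_V$ is coherent:
\[
\Pi_V=\{(x,t):|t|\le r,\ \osc_{\Theta_V}(x\cdot\xi+tP(\xi))\le1\}.
\]
The following lemma is the only place in this section where the Knapp condition is used.

\begin{lemma}\label{shadow}
For every velocity box, $|V|\,|\pi\Pi_V|\lesssim r^{1-\ka/n}$.
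\end{lemma}

\begin{proof}
Write $\Theta=\Theta_V$. The set $\Pi_V$ is a symmetric convex body. Let $(-v/h,1/h)$ be a point of it with the largest time coordinate. Then $h\ge1/r$ and $\osc_\Theta(P-v\cdot\xi)\le h$. It follows that $\Pi_V\subset2\Pi(\Theta,v,h)$. Put
\[
L=|A_\Theta|/|\Theta|\ge1,\qquad \om=\osc_\Theta(v\cdot\xi)\lesssim1+h .
\]
By \eqref{plate},
\begin{equation}\label{Lh}
|V|\,|\pi\Pi_V|\lesssim1+\frac{\om}{Lh}.
\end{equation}
If $h\ge R^{-2\e}$, this is $O(R^{2\e})$, which is enough. Suppose $h<R^{-2\e}$.

The set $\Theta$ fills a fraction $1/L$ of a translate of $A_\Theta$. By John's theorem and (A4), it contains a set $B=\xi_0+cL^{-1}A_\Theta$. We have
\[
\dev_BP\le h,\qquad |V|\lesssim L^{n-1}|B|,\qquad \osc_BP\ge 2c\,\om/L-h .
\]
Lemma \ref{complete} gives $B'\supset B$ with $|B'|\gtrsim h^{n/2}$ and $\dev_{B'}P\lesssim L^{n-1}h$. Applying \eqref{knappP} to $B'$, we obtain $\om/L\lesssim L^{n-1}h^\ka$. We also have $\om/L\lesssim L^{-1}$. The geometric mean of these two bounds, with weights $1/n$ and $1-1/n$, is $\om/L\lesssim h^{\ka/n}$. Insert this in \eqref{Lh} and use $h\ge1/r$.
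\end{proof}

\begin{lemma}\label{ttstar}
Let $\nu$ be a graph measure on a cube of side $r$, let $g$ be supported in $\Theta_V$, and let $1/\la$ be a positive integer. Then
\[
\int|Eg|^2d\nu\lesssim\big(\la|V|\,\|\nu\|+\la^{-2n}r^{1-\ka/n}\big)\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K=E\Id_{\Theta_V}$. By $TT^*$ and Schur's test, it is enough to bound $\int|\mathcal K(z-z')|\,d\nu(z')$ for $z$ in the cube. Divide $V$ into $\la^{-n}$ translates $V'$ of $\la V$. We claim that for $|t|\le r$,
\begin{equation}\label{kernel}
|\mathcal K(z)|\lesssim|V|\Big(\la+\sum_{V'}\Id_{\Pi_{V'}}(z)\Big).
\end{equation}
By Lemma \ref{shadow}, any translate of $\Pi_{V'}$ has $\nu$-measure $\lesssim\la^{-n}|V|^{-1}r^{1-\ka/n}$. So \eqref{kernel} implies the lemma.

To prove \eqref{kernel}, parametrize $V$ affinely by $y\in[0,1]^n$, and let $\xi(y)\in\Theta_V$ be the corresponding frequency. Then
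\[
\mathcal K(z)=|V|\int_{[0,1]^n}e^{i\varphi(y)}J(y)\,dy,\qquad \varphi(y)=x\cdot\xi(y)+tP(\xi(y)),
\]
where $J=|\det\nabla^2P(\xi(y))|^{-1}\sim1$. The functions $\varphi$ and $J$ are smooth and semialgebraic, with complexity bounded independently of $z$ and $V$.

Let $Z=\{y:|\nabla\varphi(y)|\le1/(n\la)\}$. If $Z$ contains a cube of the $\la$-grid, then $\varphi$ oscillates by at most $1$ on that cube. So $z$ belongs to some $\Pi_{V'}$, and \eqref{kernel} is trivial.

Otherwise $|Z|\lesssim\la$ by (A4). Split the complement of $Z$ into semialgebraic sets $Z_1,\dots,Z_n$ with $|\partial_i\varphi|\gtrsim1/\la$ on $Z_i$. By (A3), each line parallel to the $y_i$-axis meets $Z_i$ in $O(1)$ points and intervals on which $J/\partial_i\varphi$ is monotone. Integration by parts on each interval gives $O(\la)$. This proves \eqref{kernel}.
\end{proof}

\subsection{Finding the velocity box}
For a finitely supported probability measure $\sigma$ on $\R^n$, put $\om_0(\sigma)=1$ and
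\[
\om_j(\sigma)=\int|(w_1-w_0)\wedge\dots\wedge(w_j-w_0)|\,d\sigma(w_0)\cdots d\sigma(w_j),\qquad 1\le j\le n .
\]

\begin{lemma}\label{box}
Let $0<\eta<1$. There is a rectangle $V$, centered in $\supp\sigma$ and with half-sides between $1/r$ and $\max(\diam\supp\sigma,1/r)$, such that
\[
\sigma(V)\ge1-n\eta,\qquad |V|\lesssim\eta^{-n}\sum_{j=0}^nr^{j-n}\om_j(\sigma).
\]
\end{lemma}

\begin{proof}
Choose $w_0$ at random according to $\sigma$. Given $w_0,\dots,w_{j-1}$, let $F_{j-1}$ be their affine span. Let $a_j\ge0$ be the least number with $\sigma\{w:\dist(w,F_{j-1})>a_j\}\le\eta$. The set $\{w:\dist(w,F_{j-1})\ge a_j\}$ has measure at least $\eta$. Choose $w_j$ according to $\sigma$ conditioned on this set.

We have $a_1\ge\dots\ge a_n$ and $|(w_1-w_0)\wedge\dots\wedge(w_j-w_0)|\ge a_1\cdots a_j$. The law of $(w_0,\dots,w_j)$ has density at most $\eta^{-j}$ with respect to the product measure. So for some outcome,
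\[
\sum_{j=0}^nr^{j-n}a_1\cdots a_j\le\eta^{-n}\sum_{j=0}^nr^{j-n}\om_j(\sigma).
\]
Take an orthonormal basis with $F_j-w_0\subset\mathrm{span}(e_1,\dots,e_j)$ for all $j$. Then $|(w-w_0)\cdot e_j|\le\dist(w,F_{j-1})$. The rectangle
\[
V=\{w:|(w-w_0)\cdot e_j|\le\max(a_j,1/r)\text{ for all }j\}
\]
has the required properties, since $|V|=2^n\max_jr^{j-n}a_1\cdots a_j$.
\end{proof}

We use the endpoint multilinear Kakeya inequality of Guth \cite{G10}, in the form proved by Carbery and Valdimarsson \cite[Theorem 1]{CV}.

\begin{theorem}\label{kakeya}
Let $1\le j\le n$. Let $T$ range over finitely many $\rho$-neighbourhoods of lines in $\R^{n+1}$, with unit directions $e_T$ and weights $c_T\ge0$. Then
\[
\int\Big(\sum_{T_0,\dots,T_j}|e_{T_0}\wedge\dots\wedge e_{T_j}|\prod_{i=0}^jc_{T_i}\Id_{T_i}\Big)^{1/j}\lesssim\rho^{n+1}\Big(\sum_Tc_T\Big)^{(j+1)/j}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{local}(a)]
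Normalize $\|g\|_2=1$ and put $\de=c_n\ka$. Partition $[-R,R]^{n+1}$ into cubes $Q$ of side between $r/2$ and $r$.

We use the standard wave packet decomposition; see \cite{Lee} or \cite[Section 3]{G18}. It gives finitely many functions $g_T$, each supported within $O(1/r)$ of a point $\xi_T\in2\tau$. The tube $T$ is the $R^{1/2+\e}$-neighbourhood of a line with direction $(-w_T,1)$, where $w_T=\nabla P(\xi_T)$. With $c_T=\|g_T\|_2^2$ we have $\sum_Tc_T\lesssim1$, and $\|\sum g_T\|_2^2\lesssim\sum c_T$ for every subfamily. On each cube $Q$,
\[
Eg=\sum_{T\cap Q\ne\emptyset}Eg_T+O(R^{-10n}).
\]
The error term is negligible. Put $m_Q=\sum_{T\cap Q\ne\emptyset}c_T$. Then
\begin{equation}\label{mass}
m_Q\lesssim1,\qquad \sum_Qm_Q\lesssim R^{O(\e)}r .
\end{equation}
Sobolev's inequality in $t$ and Plancherel's theorem give, for every subfamily of tubes,
\begin{equation}\label{trivial}
\int_Q\Big|\sum Eg_T\Big|^2d\mu\lesssim r\sum c_T .
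\end{equation}

Discard the cubes with $m_Q=0$. Let $\sigma_Q$ be the probability measure that gives weight $c_T/m_Q$ to $w_T$, for each $T$ meeting $Q$. Write $\om_{j,Q}=\om_j(\sigma_Q)$. If $T$ meets $Q$, the tube with twice its radius contains $Q$. So Theorem \ref{kakeya} gives
\begin{equation}\label{mk}
\sum_Qm_Q(m_Q\,\om_{j,Q})^{1/j}\lesssim R^{O(\e)},\qquad 1\le j\le n .
\end{equation}

Call $Q$ \emph{bad} if
\[
m_Q\le R^{-\de}r^{-n-1}\mu(Q),\qquad\text{or}\qquad m_Q\,\om_{j,Q}\,r^j\ge R^{j\de}\ \text{ for some }1\le j\le n .
\]
By $\|\mu\|\le r^{n+2}$ and \eqref{mk}, the sum of $m_Q$ over the bad cubes is $\lesssim R^{-\de+O(\e)}r$. By \eqref{trivial}, these cubes contribute $\lesssim R^{1-\de+O(\e)}$.

Now let $Q$ be any other cube. Then
\[
\mu(Q)\le R^\de r^{n+1}m_Q,\qquad m_Q\sum_{j=0}^nr^j\om_{j,Q}\lesssim R^{n\de}.
\]
Apply Lemma \ref{box} to $\sigma_Q$ with $\eta=R^{-\de}$. The resulting rectangle $V$ satisfies
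\[
|V|\,\mu(Q)\lesssim R^{(2n+1)\de}r .
\]
By \eqref{trivial}, the tubes with $w_T\notin V$ contribute $\lesssim R^{-\de}r\,m_Q$ on $Q$. The remaining $g_T$ are supported in $\Theta_{\tilde V}$, where the velocity box $\tilde V$ is a fixed dilate of $V$ about its center. Apply Lemma \ref{ttstar} to their sum, with $\la\sim R^{-(2n+2)\de}$. Their contribution on $Q$ is
\[
\lesssim\big(R^{-\de}+R^{4n(n+1)\de-\ka/(2n)}\big)\,r\,m_Q=2R^{-\de}r\,m_Q ,
\]
because $\ka/(2n)=(2n+1)^2\de$. Summing over $Q$ with \eqref{mass} completes the proof.
\end{proof}

\section{The local estimate in the plane}

In this section we prove Proposition \ref{local}(b). Let $\cp$ be the compact class of real polynomials
\[
\Psi(\eta)=\eta_1\eta_2+\sum_{3\le|\alpha|\le D}b_\alpha\eta^\alpha,\qquad|b_\alpha|\le\e_0 .
\]
We fix $\e_0=\e_0(D)$ so small that the following hold on $[-100,100]^2$:
\begin{itemize}
\item The map $\nabla\Psi$ is within $10^{-3}$ of $(\eta_2,\eta_1)$ in $C^1$.
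\item Each of the forms $\nabla^2\Psi$ and $(\nabla^2\Psi)^{-1}$ has two unit null vector fields. These are within $10^{-3}$ of the coordinate vectors and have Lipschitz constant at most $10^{-3}$.
\end{itemize}

For $\eta,\eta'\in[-1,1]^2$ write $w=\nabla\Psi(\eta)$, $w'=\nabla\Psi(\eta')$, and
\[
\Gamma(\eta,\eta')=\big\langle\nabla^2\Psi(\eta)^{-1}(w'-w),\,w'-w\big\rangle .
\]
Call the pair \emph{$\gamma$-good} if $|\Gamma(\eta,\eta')|\ge\gamma$ and $|\Gamma(\eta',\eta)|\ge\gamma$. We use the bilinear restriction theorem of Lee \cite[Theorem 1.1]{Lee}; for the saddle it is also due to Vargas \cite{Var}.

\begin{theorem}\label{bilinear}
For $\gamma>0$ and $s>5/3$ there are $\rho_0,C>0$ with the following property. Let $\Psi\in\cp$, let $\eta,\eta'$ be a $\gamma$-good pair, and let $g,g'$ be supported within $\rho_0$ of $\eta,\eta'$ respectively. Then
\[
\|E_\Psi g\,E_\Psi g'\|_{L^s(\R^3)}\le C\|g\|_2\|g'\|_2 .
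\]
\end{theorem}

The constants in that theorem depend only on $\gamma$, $s$, and bounds for the inverse Hessian and finitely many derivatives of the phase. So they are uniform on $\cp$. See also \cite{Can}, where the dependence on the phase is explicit. We fix $s=5/3+\e$.

\subsection{Sets without good pairs}

\begin{lemma}\label{exact}
There is $N=N(D)$ with the following property. Suppose that $\Psi\in\cp$, $S\subset[-1,1]^2$, and $\Gamma(\eta,\eta')\Gamma(\eta',\eta)=0$ for all $\eta,\eta'\in S$. Then either $\#S\le N$, or $S$ lies on a line on which $\Psi$ is affine.
\end{lemma}

\begin{proof}
Write $\eta\to\eta'$ if $\Gamma(\eta,\eta')=0$. This means that $w'$ lies on one of the two null lines of $\nabla^2\Psi(\eta)^{-1}$ through $w$. Suppose $\#S>N$. Among any $N$ points of $S$, one has arrows to at least $(N-1)/2$ others. So there is $S_0\subset S$, with $\#S_0\ge(N-1)/4$, whose image under $\nabla\Psi$ lies on a line $\Sigma=w_0+\R e$. Here $|e|=1$ and $w_0\in\nabla\Psi(S)$.

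Define $\eta(u)$ for $|u|\le10$ by $\nabla\Psi(\eta(u))=w_0+ue$, and put
\[
f(u)=\big\langle\nabla^2\Psi(\eta(u))^{-1}e,e\big\rangle=\dot\eta(u)\cdot e .
\]
Any two points of $S_0$ are joined by an arrow. Hence $f$ vanishes at all points of $S_0$ except possibly one. The function $f$ is analytic and semialgebraic of bounded complexity. If $N$ is large, (A3) shows that $f\equiv0$. Thus the curve $\eta(u)$ lies on a line $\ell$ perpendicular to $e$. Also
\[
\frac d{du}\big(\Psi(\eta(u))-w_0\cdot\eta(u)\big)=u\,e\cdot\dot\eta(u)=0,
\]
so the polynomial $\Psi$ is affine on $\ell$.

Suppose there is $\eta^*\in S\setminus\ell$. Then $w^*=\nabla\Psi(\eta^*)\notin\Sigma$, so $\eta^*\to\eta$ holds for at most two $\eta\in S_0$. If $\eta\in S_0$ and $\eta\to\eta^*$, then $w^*=w+a\,\tilde e(\eta)$ with $|a|\le4$. Here $\tilde e$ is the null field of $(\nabla^2\Psi)^{-1}$ that is nearly perpendicular to $e$. If this held for two points $\eta\ne\eta'$ of $S_0$, we would get
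\[
\tfrac12|w-w'|\le|(w-w')\wedge\tilde e(\eta')|=|a|\,|\tilde e(\eta)\wedge\tilde e(\eta')|\le10^{-2}|w-w'|,
\]
which is impossible. Hence $\#S_0\le3$, a contradiction for large $N$.
\end{proof}

Let $K$ be a large integer. In the rest of this section, implicit constants are independent of $K$, and $C_K$ denotes constants that may depend on it. Call a line $\ell$ \emph{$K$-flat} if it meets $[-1,1]^2$ and the second derivative of $\Psi$ along $\ell$ has size at most $1/K$ in $[-10,10]^2$.

\begin{lemma}\label{dichotomy}
There are $\gamma,\rho>0$, depending only on $K$, $D$ and $s$, with $\rho\le\rho_0(\gamma,s)$, such that the following holds. For each $\Psi\in\cp$ there is a family of parallelograms $\La\subset[-3,3]^2$, with overlap $O(1)$ in $[-1,1]^2$, such that
\begin{equation}\label{strips}
K^{-2}\lesssim|\La|\lesssim K^{-1},\qquad\dev_\La\Psi\lesssim|\La| .
\end{equation}
Moreover, let $g=\sum_\theta g_\theta$ be decomposed over the squares $\theta$ of the $\rho$-grid in $[-1,1]^2$, and put $g_\La=\sum_{\theta\subset\La}g_\theta$. Then, pointwise,
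\begin{equation}\label{pointwise}
|E_\Psi g|^2\lesssim\sum_\La|E_\Psi g_\La|^2+C_K\sum_{\theta,\theta'}|E_\Psi g_\theta\,E_\Psi g_{\theta'}|,
\end{equation}
where the last sum is over pairs of squares whose centers are $\gamma$-good.
\end{lemma}

\begin{proof}
There is $\gamma>0$ such that, for every $\Psi\in\cp$, a nonempty set $S\subset[-1,1]^2$ with no $\gamma$-good pair lies either in $N$ discs of radius $1/K$ or within $1/K$ of a $K$-flat line. Indeed, otherwise take counterexamples $(\Psi_m,S_m)$ with $\gamma_m\to0$. Pass to a subsequence along which $\Psi_m$ converges in $\cp$ and $\overline{S_m}$ converges in the Hausdorff metric. Lemma \ref{exact} applies to the limit and gives a contradiction for large $m$. Choose $\rho\le\rho_0(\gamma,s)$ so that $1/\rho$ is a multiple of $K$.

At each of its points in $[-10,10]^2$, a $K$-flat line is within angle $O(1/K)$ of a null direction of $\nabla^2\Psi$. So it is nearly horizontal or nearly vertical. Write a nearly horizontal one as $\eta_2=a+b\eta_1$. Comparing null directions at $(0,a)$ and $(0,a')$, we see that any two such lines satisfy
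\begin{equation}\label{slopes}
|b-b'|\le10^{-2}|a-a'|+O(1/K).
\end{equation}
Choose a maximal subfamily with $1/K$-separated intercepts $a$, and form the strips
\[
\{|\eta_1|\le1,\ |\eta_2-a-b\eta_1|\le C/K\}.
\]
By \eqref{slopes} they have overlap $O(1)$. If $C$ is large, the part of $[-1,1]^2$ within $2/K$ of any nearly horizontal $K$-flat line lies in one of them. Do the same for the nearly vertical lines. Our family consists of these strips and the squares of the $1/K$-grid in $[-1,1]^2$. It satisfies \eqref{strips}.

Fix $z$. Call $\theta$ significant if $|E_\Psi g_\theta(z)|\ge\rho^2|E_\Psi g(z)|/8$. The other squares contribute at most $|E_\Psi g(z)|/2$ in total. If two significant squares have $\gamma$-good centers, the second term in \eqref{pointwise} dominates. If not, all significant squares lie in one strip or in $O(1)$ squares of the $1/K$-grid, and the first term dominates.
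\end{proof}

\subsection{Rescaling}
Let $F$ be a polynomial of degree at most $D$, and let $M$ be an invertible matrix. The parallelogram $B=\xi_0+M[-1,1]^2$ is \emph{admissible for $F$, with height $h>0$}, if
\[
F(\xi_0+M\eta)=h\Psi(\eta)+(\text{affine function})\qquad\text{for some }\Psi\in\cp .
\]
If $\det\nabla^2F(\xi_0)\sim-1$, then $|B|\sim h$. A parallelogram that is admissible for $\Psi$ with height $h'$ is mapped by $\eta\mapsto\xi_0+M\eta$ to one that is admissible for $F$ with height $hh'$.

\begin{lemma}\label{cover}
Let $\La$ be a parallelogram with $\det\nabla^2F\sim-1$ on $\La$ and $\dev_\La F\lesssim|\La|$. Then any subset of $\La$ is covered by $O(1)$ parallelograms that are admissible for $F$ and centered in that subset. They have heights $\sim|\La|$ and diameters at most $\diam\La/100$.
\end{lemma}

\begin{proof}
Map $\La$ onto $[-1,1]^2$, divide $F$ by $|\La|$, and remove the affine part. By (A2) the new polynomial has bounded coefficients. Its Hessian determinant is $\sim-1$ on the square. So at each point there is a linear map $M'$, bounded and with bounded inverse, that turns the quadratic Taylor term into $\eta_1\eta_2$. For a small constant $c$, the translate of $M'[-c,c]^2$ centered at that point is admissible. Use as centers a maximal $c'$-separated subset, with $c'\ll c$.
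\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(b)]
We consider parallelograms $B=\xi_0+M[-1,1]^2$ that are admissible for $P$ and whose concentric double $2B$ lies in $\tau^*$. Let $\mathcal A(B)$ be the best constant in
\[
\int|E_Pg|^2d\mu\le\mathcal A(B)\|g\|_2^2,\qquad\supp g\subset B .
\]
By Lemma \ref{cover}, $\tau$ is covered by $O(1)$ such parallelograms, of height $\sim R^{-2\e}$. It suffices to bound $\mathcal A$ for these.

Let $B$ have height $h$ with $K^{-3}R^{-1}\le h\le1$. Put
\[
v=\nabla P(\xi_0),\qquad \Pi=\Pi(B,v,h),\qquad \phi(z)=|\Pi|^{-1}(1+\|z\|_\Pi)^{-10}.
\]
Suppose $f$ is $E_Pg$ or $E_Pg\,E_Pg'$, with $g,g'$ supported in $B$. Then $\widehat f$ is supported in a translate of $C\Pi^\circ$. Hence
\begin{equation}\label{constant}
\int|f|^q\,d\mu\lesssim\int|f|^q\,(\mu*\phi)\,dz\qquad(1\le q\le2).
\end{equation}
Since $\mu(z+m\Pi)\le m^2|\pi\Pi|$ for all $m>0$, \eqref{plate} and \eqref{knappP} give
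\begin{equation}\label{density}
\mu*\phi\lesssim\frac{|\pi\Pi|}{|\Pi|}\lesssim h+\osc_BP\le C_Kh^\ka .
\end{equation}

Suppose first that $h\le1/R$. Since $\mu$ is supported in $|t|\le1/h$, the bound \eqref{density} holds with an extra factor $(1+h|t|)^{-2}$. By \eqref{constant} and Plancherel's theorem,
\begin{equation}\label{terminal}
\mathcal A(B)\le C_Kh^{\ka-1}\le C_KR^{1-\ka}.
\end{equation}

Now suppose that $h>1/R$. With $\tilde g(\eta)=g(\xi_0+M\eta)$ we have
\[
|E_Pg(x,t)|=|\det M|\,\big|E_\Psi\tilde g\big(M^{\mathsf T}(x+tv),ht\big)\big|,\qquad|\det M|\sim h .
\]
Apply \eqref{pointwise} to $\tilde g$. We write $g_\theta$ and $g_\La$ for the corresponding pieces of $g$. For a good pair, Theorem \ref{bilinear} and this change of variables give
\[
\int|E_Pg_\theta\,E_Pg_{\theta'}|^s\,dz\le C_Kh^{s-2}\|g\|_2^{2s}.
\]
Use H\"older's inequality, \eqref{constant} and \eqref{density}. Since $\ka\le1/3$, $1/R<h\le1$ and $\|\mu\|\lesssim R^2$, we get
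\[
\int|E_Pg_\theta\,E_Pg_{\theta'}|\,d\mu\le C_K\|\mu\|^{1-1/s}h^{(\ka+s-2)/s}\|g\|_2^2\le C_K\mathcal M\|g\|_2^2,
\]
where $\mathcal M=R^{O(\e)}\|\mu\|^{2/5}R^{(1-3\ka)/5}$.

For the other terms, apply Lemma \ref{cover} to each $\La\cap[-1,1]^2$. It splits $g_\La$ into $O(1)$ pieces supported in admissible parallelograms $B'$ with $2B'\subset2B$. For large $K$ their heights lie between $K^{-3}h$ and $K^{-1/2}h$. Since $\sum_\La\|g_\La\|_2^2\lesssim\|g\|_2^2$, we conclude that
\[
\mathcal A(B)\le C_0\max_{B'}\mathcal A(B')+C_K\mathcal M,
\]
with $C_0$ independent of $K$.

After at most $1+2\log R/\log K$ iterations we reach the case \eqref{terminal}. Choose $K$ so large that $C_0^{2/\log K}\le e^{\e}$. Then $\mathcal A(B)\lesssim R^{O(\e)}(R^{1-\ka}+\mathcal M)$, as required.
\end{proof}

\section{Knapp examples are not sharp in high dimensions}

In this section we prove Theorem \ref{counter}. Let $m=\lceil\sqrt n\,\rceil$, so that $2\le m\le n/2$. Write $\xi=(\xi',\xi'',\xi''')\in\R^m\times\R^m\times\R^{n-2m}$, and split $x$ in the same way. Put
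\[
\Phi(\xi)=\xi_1+\xi'\cdot\xi''+|\xi'''|^2+(|\xi'|^2-1)^{k/2}+|\xi''|^k+|\xi'''|^k .
\]
Where $\xi''=0$ and $\xi'''=0$, we have $|\det\nabla^2\Phi|=2^{n-2m}$. So the Hessian is nondegenerate on $\Omega=\{|\xi'|<2,\ |\xi''|+|\xi'''|<c_0\}$ for a small $c_0$. The part of $\Phi$ of degree $k$ is positive away from $0$. Hence the line type is at most $k$, and $\ka(\Phi)\ge1/k$ by \eqref{typek}.

Let $N$ be large, $L=N^m$ and $R=L^{k/2}$. By pigeonholing there is $\varrho\in[N,2N]$ such that $\mathcal Z=\{\zeta\in\Z^m:|\zeta|=\varrho\}$ has $\gtrsim N^{m-2}$ elements. Let $\mathcal Y=2\pi\varrho\,\Z^m\cap B^m(0,L)$, so that $\#\mathcal Y\sim L^{m-1}$.

Take a random rotation $U$ of $\R^m$ and distinct $y,y'\in\mathcal Y$. The projections of $Uy$ and $Uy'$ to $e_1^\perp$ are within distance $1$ with probability $\lesssim|y-y'|^{1-m}$. For fixed $y$, the sum of these probabilities is $\lesssim LN^{-m}=1$. So we can fix $U$ for which there are only $O(L^{m-1})$ such pairs. By the Cauchy--Schwarz inequality, the set
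\[
Y=U\mathcal Y+B^m(0,1/10)
\]
then projects to a subset of $e_1^\perp$ of measure $\gtrsim L^{m-1}$.

For a small constant $c$, let
\[
G=\big\{\xi:\ \dist(\xi',\varrho^{-1}U\mathcal Z)\le c/L,\ \ |\xi''|\le c/R,\ \ |\xi'''|\le cR^{-1/2}\big\}.
\]
Then $|G|\gtrsim L^{1-m}N^{-2}R^{-n/2}$, and $|\Phi(\xi)-\xi_1|\lesssim c/R$ on $G$. Suppose that
\[
|t|\le R,\qquad x'+te_1\in Y,\qquad|x''|\le R,\qquad|x'''|\le R^{1/2}.
\]
Then $x\cdot\xi+t\Phi(\xi)$ is within $1/2$ of $2\pi\Z$ for all $\xi\in G$, and so $|E_\Phi\Id_G(x,t)|\ge|G|/2$. The set of $x$ for which such a $t$ exists has measure $\gtrsim L^{m-1}R^{n/2+1}$.

Thus \eqref{max} implies $|G|^{p/2}L^{m-1}R^{n/2+1}\lesssim1$. For $p=2+\frac4n(1-\de)$ with $0\le\de\le1$, this gives
\[
R^\de\lesssim N^2(L^{m-1}N^2)^{2(1-\de)/n}\le L^{2/m+2m/n}.
\]
Since $L=R^{2/k}$, letting $N\to\infty$ we obtain
\[
\de(\Phi)\le\frac4k\Big(\frac1m+\frac mn\Big)\le\frac{12}{k\sqrt n}.
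\]
This proves Theorem \ref{counter}. \qed

\section{Appendix: Convex bodies and semialgebraic sets}

We collect the standard facts used above. Let $A$ be a symmetric convex body in $\R^n$.

\smallskip\noindent
{\bf (A1)} We have $|A||A^\circ|\sim1$, and $|A+[-1,1]y|\sim|A|(1+\|y\|_A)$ for all $y\in\R^n$. For any convex body $B$ we have $|B-B|\sim|B|$. John's theorem reduces these statements to the case of a ball. The second one has the following consequence: if $A\subset A'$, where $A'$ is a symmetric convex body with $|A'|\le L|A|$, then $A'\subset CLA$.

\smallskip\noindent
{\bf (A2)} Let $F$ be a polynomial of degree at most $D$ and $B=\xi_0+A$. For $a,a'\in A$,
\[
\max_B|\partial_aF|\le C_D\osc_BF,\qquad\max_B|\partial_a\partial_{a'}F|\le C_D\dev_BF .
\]
This follows from John's theorem and the equivalence of norms on a finite dimensional space.

\smallskip
A set is semialgebraic of bounded complexity if it is a Boolean combination of boundedly many polynomial inequalities of bounded degree. No bound on the coefficients is required. A function is called so if its graph is. By the Tarski--Seidenberg theorem, this class is preserved by projections, compositions, inverses and derivatives; see \cite{BCR}. In this paper all complexities depend only on $n$ and $D$.

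\smallskip\noindent
{\bf (A3)} Such a subset of $\R$ is a union of $O(1)$ points and intervals. Hence such a $C^1$ function on an interval is monotone on each of $O(1)$ subintervals. If it is analytic, it either has $O(1)$ zeros or vanishes identically.

\smallskip\noindent
{\bf (A4)} Let $1/\la$ be a positive integer. If such a set $Z\subset[0,1]^n$ contains no cube of the $\la$-grid, then $|Z|\lesssim\la$. Indeed, every grid cube that meets $Z$ then meets its boundary. The boundary lies in the zero set of a nonzero polynomial of bounded degree. By Wongkew's theorem \cite{Won}, the $\sqrt n\la$-neighbourhood of that zero set has measure $O(\la)$ in the unit cube.

\end{document}
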